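# Asymptotics of empirical copula processes without smoothness assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The empirical copula process is shown to have a Gaussian limit for every copula, in every dimension. Convergence holds in $L^p$ and in the hypi-semimetric, and it carries over to the Kolmogorov–Smirnov statistic and to the bootstrap. Weak convergence in the supremum norm is characterized by a necessary and sufficient condition. The condition is strictly weaker than continuity of the first-order partial derivatives, even for absolutely continuous bivariate copulas. A Hölder version of it yields the almost sure rate in Stute's representation without second-order derivatives.

## 1. Introduction

Much of rank-based inference on dependence rests on the limit theory of the empirical copula process, developed by Stute [15], Fermanian, Radulović and Wegkamp [9] and Tsukahara [17], among others. The standard result is Proposition 3.1 of Segers [13]. It gives weak convergence in the supremum norm for every $d$-variate copula $C$ such that

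$$
\partial C/\partial u_j \text{ exists and is continuous on } V_j=\{u\in[0,1]^d:0<u_j<1\},\qquad j=1,\dots,d. \tag{1.1}
$$

Bücher and Volgushev [6] extended it to time series under the same condition. Weighted metrics (Berghaus, Bücher and Volgushev [1]) and growing dimensions (Bücher and Pakzad [4]) have been treated under additional second-order conditions.

Less is known when (1.1) fails. Integrals of smooth functions against the empirical copula remain asymptotically normal (van der Vaart and Wellner [19], Radulović, Wegkamp and Zhao [12]). For the process itself, the closest work is that of Bücher, Segers and Volgushev [5]. They introduced the hypi-semimetric and proved convergence in it, and in $L^p$, provided the partial derivatives exist and are continuous outside a Lebesgue null set. For the supremum norm there is a non-convergence result in [9, Theorem 4], and (1.1) is commonly described as sharp or necessary [11, 12]. That description needs to be qualified.

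**Example 1.1 (A repeated coordinate).** Let $C(u)=\min(u_1,u_2)\,u_3$. Condition (1.1) fails along the plane $u_1=u_2$. But the first two coordinates have the same ranks, so the empirical copula process at $u$ equals that of an independent pair at $(\min(u_1,u_2),u_3)$. It therefore converges weakly in the supremum norm to a non-degenerate Gaussian process.

This paper has two aims: to remove the smoothness assumption from [5] altogether, and to determine exactly for which copulas convergence holds in the supremum norm.

Let $X_1,X_2,\dots$ be independent random vectors in $\mathbb R^d$, $d\ge2$, with a common distribution having continuous margins $F_1,\dots,F_d$ and copula $C$. Write $F_n$ and $F_{nj}$ for the joint and marginal empirical distribution functions. The empirical copula of Deheuvels [8] and the associated process are

$$
C_n(u)=F_n\big(F_{n1}^{-1}(u_1),\dots,F_{nd}^{-1}(u_d)\big),\qquad \mathbb C_n=\sqrt n\,(C_n-C).
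$$

Section 2 constructs a Gaussian process $\mathbb C$ for an arbitrary copula. Section 3 contains the two principal results. By Theorem 3.1, $\mathbb C_n$ always converges to $\mathbb C$ in $L^p$ and in the hypi-semimetric. By Theorem 3.2, it converges in the supremum norm if and only if the discontinuities of $\nabla C$ are invisible in the directions in which the marginal empirical processes can move. Otherwise no subsequence converges in that norm. We also show that bootstrap confidence bands have asymptotically exact coverage unless all bivariate margins of $C$ are Fréchet bounds. Section 4 obtains Stute's rate under a first-order condition, which improves [13, Proposition 4.2], and proves a law of the iterated logarithm for every copula. Section 5 gives examples, and the Appendix contains a bound on the ordinary empirical process. Weighted metrics and growing dimensions are not considered.

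## 2. Preliminaries

Write $|x|=\max_j|x_j|$ and $B(u,\delta)=\{v\in[0,1]^d:|v-u|\le\delta\}$. For a function $a$ on $[0,1]^d$, let $a_j(s)=a(1,\dots,1,s,1,\dots,1)$, with $s$ in position $j$, and put

$$
\vec a(u)=(a_1(u_1),\dots,a_d(u_d)),\qquad \omega_a(\delta)=\sup_{|u-v|\le\delta}|a(u)-a(v)|.
$$

The space of bounded functions on $[0,1]^d$ with the supremum norm is denoted by $\ell^\infty$. Weak convergence, $\rightsquigarrow$, is meant as in van der Vaart and Wellner [18], and probabilities are outer probabilities where necessary.

The vectors $U_i=(F_1(X_{i1}),\dots,F_d(X_{id}))$ form a sample from $C$. Let $G_n$ be their empirical distribution function and let $\alpha_n=\sqrt n(G_n-C)$. Then $\alpha_n\rightsquigarrow\alpha$ in $\ell^\infty$, where $\alpha$ is centered Gaussian with continuous trajectories and covariance $C(u\wedge v)-C(u)C(v)$.

Let $\mathcal H$ be the set of distribution functions of probability measures on $(0,1]^d$. For $H\in\mathcal H$, put

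$$
H_j^{-1}(s)=\inf\{y\in[0,1]:H_j(y)\ge s\},\qquad H^-(u)=\big(H_j^{-1}(u_j)\big)_{j=1}^d,\qquad \Phi(H)=H\circ H^-.
$$

Then $\Phi(C)=C$ and, almost surely, $\Phi(G_n)=C_n$; see [13, Section 2].

**The limit process.** Every copula is non-decreasing and 1-Lipschitz in each variable. By Rademacher's theorem, the set $S$ of points of $(0,1)^d$ at which $C$ is differentiable has Lebesgue measure one. On $S$ we have $\nabla C\in[0,1]^d$. For $u\in[0,1]^d$, define

$$
\Gamma(u)=\big\{p\in\mathbb R^d:\ \nabla C(v_k)\to p\text{ for some sequence }v_k\in S\text{ with }v_k\to u\big\}.
$$

This set is non-empty, and its convex hull is the generalized gradient of Clarke [7]. The graph of $\Gamma$ is the closure of the graph of $\nabla C$ and hence is compact.

Put $\dot C(u)=\nabla C(u)$ for $u\in S$, and let $\dot C(u)$ be any element of $\Gamma(u)$ otherwise. All results hold for every such choice. Define

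$$
La(u)=a(u)-\dot C(u)\cdot\vec a(u),\qquad \tilde{\mathbb C}_n=L\alpha_n,\qquad \mathbb C=L\alpha .
$$

The operator $L$ is linear on $\ell^\infty$, with norm at most $d+1$. Therefore $\mathbb C$ is a centered Gaussian element of a separable closed subspace of $\ell^\infty$, and

$$
\tilde{\mathbb C}_n\rightsquigarrow\mathbb C\quad\text{in }\ell^\infty. \tag{2.1}
$$

**The condition.** Let $\Sigma(u)$ be the covariance matrix of the indicators $\mathbf 1\{U_{1j}\le u_j\}$, $j=1,\dots,d$. It is also the covariance matrix of $\vec\alpha(u)$. Define a seminorm on $\mathbb R^d$ by

$$
\|x\|_u^2=x^\top\Sigma(u)x=\operatorname{var}\Big(\sum_{j=1}^d x_j\mathbf 1\{U_{1j}\le u_j\}\Big).
$$

By Minkowski's inequality,

$$
\|x\|_u\le\sum_{j=1}^d|x_j|\sqrt{u_j(1-u_j)},\qquad \big|\|x\|_u-\|x\|_v\big|\le d\,|x|\,|u-v|^{1/2}. \tag{2.2}
$$

**Condition 2.1.** For all $u\in[0,1]^d$ and all $p,q\in\Gamma(u)$, we have $\|p-q\|_u=0$.

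Under (1.1), we have $p_j=q_j$ whenever $0<u_j<1$. So Condition 2.1 holds by (2.2), and $\mathbb C$ is then the limit process of [13].

**The semimetric.** For bounded functions $f$ and $g$, let $h(f,g)$ be the infimum of all $\varepsilon>0$ such that

$$
\inf_{B(u,\varepsilon)}g-\varepsilon\le f(u)\le\sup_{B(u,\varepsilon)}g+\varepsilon\qquad\text{for all }u\in[0,1]^d, \tag{2.3}
$$

and such that the same holds with $f$ and $g$ interchanged. This is the larger of the Hausdorff distances between the epigraphs and between the hypographs. Convergence in $h$ therefore implies hypi-convergence in the sense of [5], from where the idea of comparing both graphs is taken. Directly from (2.3),

$$
\big|\|f\|_\infty-\|g\|_\infty\big|\le h(f,g)\le\|f-g\|_\infty, \tag{2.4}
$$

$$
h(f,g)<\varepsilon\ \Longrightarrow\ \|f-g\|_\infty\le\omega_g(\varepsilon)+\varepsilon. \tag{2.5}
$$

For very irregular limits, $h$ does not control integrals. On the bounded Lebesgue measurable functions we therefore use

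$$
\Delta(f,g)=h(f,g)+\int_{[0,1]^d}|f(u)-g(u)|\,du,
$$

identifying functions at distance zero. By (2.4), a $\Delta$-convergent sequence is uniformly bounded, so it converges in $L^p$ for every $p\in[1,\infty)$.

Finally, we need a form of Lebourg's mean value theorem [7, Chapter 2]. For $\delta>0$, let $\Gamma_\delta(u)$ be the closed convex hull of $\{\nabla C(w):w\in S\cap B(u,\delta)\}$. Note that $\Gamma(u)\subset\Gamma_\delta(u)\subset[0,1]^d$.

**Lemma 2.2.** *For $v,w\in B(u,\delta)$, there exists $p\in\Gamma_\delta(u)$ such that $C(w)-C(v)=p\cdot(w-v)$.*

*Proof.* First let $v$ and $w$ be interior points of the box $B(u,\delta)$. By Fubini's theorem, for almost every small $z\in\mathbb R^d$, the point $v+z+s(w-v)$ lies in $S\cap B(u,\delta)$ for almost every $s\in[0,1]$. For such $z$, since $C$ is Lipschitz,

$$
C(w+z)-C(v+z)=p_z\cdot(w-v),\qquad p_z=\int_0^1\nabla C\big(v+z+s(w-v)\big)\,ds\in\Gamma_\delta(u).
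$$

Let $z\to0$ and use the compactness of $\Gamma_\delta(u)$. Approximation by interior points gives the general case in the same way. ∎

## 3. Weak convergence

The results of this section rest on one deterministic statement, Lemma 3.5, which is proved at the end of the section.

**Theorem 3.1.** *For every copula $C$,*

$$
\Delta(\mathbb C_n,\tilde{\mathbb C}_n)\to0\quad\text{in probability},
$$

*and $\mathbb C_n\rightsquigarrow\mathbb C$ with respect to $\Delta$. In particular, $\mathbb C_n\rightsquigarrow\mathbb C$ in the hypi-semimetric and in $L^p([0,1]^d)$ for $1\le p<\infty$, and $\|\mathbb C_n\|_\infty\rightsquigarrow\|\mathbb C\|_\infty$.*

*Proof.* For functions $a$ such that $C+a/\sqrt n\in\mathcal H$, put

$$
T_n(a)=\sqrt n\,\{\Phi(C+a/\sqrt n)-C\},
$$

so that $\mathbb C_n=T_n(\alpha_n)$. For bounded Borel functions $a$ and $b$, we have

$$
\Delta(La,Lb)\le2(d+1)\|a-b\|_\infty. \tag{3.1}
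$$

Suppose that $a^{(n)}$ lies in the domain of $T_n$ and converges uniformly, possibly along a subsequence, to a continuous function $a$. Lemma 3.5, with $t_n=n^{-1/2}$, $H_n=C$ and $H_n'=C+t_na^{(n)}$, gives

$$
\Delta\big(T_n(a^{(n)}),La\big)\to0. \tag{3.2}
$$

By (3.1), also $\Delta(T_n(a^{(n)}),La^{(n)})\to0$. Since $\alpha$ has continuous trajectories, the extended continuous mapping theorem [18, Theorem 1.11.1] yields the first two assertions. The others follow from the continuous mapping theorem and the properties of $\Delta$ noted in Section 2. ∎

**Theorem 3.2.** *For every copula $C$, the following statements are equivalent.*

1. *Condition 2.1 holds.*
2. *The trajectories of $\mathbb C$ are almost surely continuous.*
3. *$\|\mathbb C_n-\tilde{\mathbb C}_n\|_\infty\to0$ in probability.*
4. *$\mathbb C_n\rightsquigarrow\mathbb C$ in $\ell^\infty$.*
5. *Some subsequence of $(\mathbb C_n)$ converges weakly in $\ell^\infty$ to some Borel measurable limit.*

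*Proof.* (1)⇔(2). Let $a$ be continuous. We claim that $La$ is continuous if and only if

$$
(p-q)\cdot\vec a(u)=0\qquad\text{for all }u\in[0,1]^d\text{ and }p,q\in\Gamma(u). \tag{3.3}
$$

If $La$ is continuous, then taking limits along $S$ gives $a(u)-p\cdot\vec a(u)=La(u)$ for every $p\in\Gamma(u)$, and (3.3) follows. Conversely, let $v_k\to u$. Every limit point of $\dot C(v_k)$ belongs to $\Gamma(u)$, because the graph of $\Gamma$ is compact. Under (3.3), therefore, $La(v_k)\to La(u)$. This proves the claim.

The variable $(p-q)\cdot\vec\alpha(u)$ is centered with variance $\|p-q\|_u^2$. Hence (2) implies (1). If (1) holds, then almost surely this variable vanishes on a countable dense subset of $\{(u,p,q):p,q\in\Gamma(u)\}$. By continuity of $\alpha$ it vanishes on the whole set, which gives (2).

(2)⇒(3). If both $a$ and $La$ are continuous, then the convergence in (3.2) is uniform by (2.5). Thus $\|T_n(a^{(n)})-La^{(n)}\|_\infty\to0$. Almost every trajectory of $\alpha$ is such a function $a$, so the extended continuous mapping theorem gives (3).

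(3)⇒(4) follows from (2.1), and (4)⇒(5) is trivial.

(5)⇒(2). Let $\mathbb C_n\rightsquigarrow Z$ along a subsequence, to which we restrict attention. Almost surely there are no ties, so

$$
|C_n(u)-C_n(v)|\le\frac1n\sum_{j=1}^d\big|\lceil nu_j\rceil-\lceil nv_j\rceil\big|\le d|u-v|+\frac dn .
$$

The Lipschitz function $u\mapsto\inf_v\{C_n(v)+d|u-v|\}$ is thus within $d/n$ of $C_n$. So the distance from $\mathbb C_n$ to the closed subspace of continuous functions is at most $d/\sqrt n$. It follows that $Z$ is almost surely continuous.

Fix $\varepsilon,\eta>0$. By Theorem 3.1 and (2.5), with probability tending to one,

$$
\|\mathbb C_n-\tilde{\mathbb C}_n\|_\infty\le\omega_{\mathbb C_n}(\varepsilon)+\varepsilon .
$$

The map $f\mapsto\omega_f(\varepsilon)$ is continuous on $\ell^\infty$, so the portmanteau theorem gives

$$
\limsup_n\Pr\big(\|\mathbb C_n-\tilde{\mathbb C}_n\|_\infty\ge\eta\big)\le\Pr\big(\omega_Z(\varepsilon)+\varepsilon\ge\eta\big).
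$$

The right-hand side tends to zero as $\varepsilon\downarrow0$. Hence $\tilde{\mathbb C}_n\rightsquigarrow Z$. By (2.1), $\mathbb C$ and $Z$ have the same law, and (2) follows. ∎

The positive results extend to dependent data. Suppose only that each $U_i$ has distribution $C$ and that $\alpha_n$ converges weakly in $\ell^\infty$ to a process $\alpha$ with continuous trajectories. The proof of Theorem 3.1 is unchanged. Under Condition 2.1 we have $(p-q)\cdot\vec\alpha_n(u)=0$ almost surely for fixed $u$ and $p,q\in\Gamma(u)$. This identity passes to $\alpha$, and statements (2)–(4) follow as before.

Theorem 3.2 also identifies a large class of copulas for which (1.1) is indeed necessary, including its requirements on the boundary.

**Corollary 3.3.** *Suppose that $\Sigma(u)$ is non-singular for all $u\in(0,1)^d$, as is the case if $C$ has full support. Then $\mathbb C_n$ converges weakly in $\ell^\infty$ if and only if (1.1) holds.*

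*Proof.* Under full support, all $2^d$ values of the vector of indicators have positive probability, so $\Sigma(u)$ is non-singular.

It remains to derive (1.1) from Condition 2.1. Fix $u\in V_j$ and let $J=\{k:0<u_k<1\}$. The $J\times J$ block of $\Sigma(u)$ depends only on $(u_k)_{k\in J}$. It is therefore a principal submatrix of $\Sigma(u')$ for some $u'\in(0,1)^d$, and so is positive definite. The other entries of $\Sigma(u)$ vanish. Hence all $p\in\Gamma(u)$ have the same $j$th coordinate. Since the graph of $\Gamma$ is compact, $\dot C_j$ is continuous at $u$.

Let $e_j$ be the $j$th unit vector. By Lemma 2.2, $\{C(u+te_j)-C(u)\}/t$ is the $j$th coordinate of an element of $\Gamma_{|t|}(u)$. It therefore converges to $\dot C_j(u)$ as $t\to0$. ∎

We turn to resampling. Let $C_n^*$ be the empirical copula of $n$ draws with replacement from $X_1,\dots,X_n$. Then $C_n^*=\Phi(G_n^*)$ almost surely, where $G_n^*$ is the empirical distribution function of the corresponding $U_i$. Put

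$$
\mathbb C_n^*=\sqrt n(C_n^*-C_n),\qquad\alpha_n^*=\sqrt n(G_n^*-G_n).
$$

For $\beta\in(0,1)$, let $q_n$ be the $\beta$-quantile of $\|\mathbb C_n^*\|_\infty$ given the data. This bootstrap was justified in [9] for smooth copulas and in [5] for copulas with almost everywhere continuous partial derivatives.

**Proposition 3.4.** *For every copula, $\mathbb C_n^*\rightsquigarrow\mathbb C$ with respect to $\Delta$, conditionally on the data, in probability. Under Condition 2.1 the same holds in $\ell^\infty$. Whether or not Condition 2.1 holds, if at least one bivariate margin of $C$ is not a Fréchet bound, then*

$$
\Pr\big(\|C_n-C\|_\infty\le q_n/\sqrt n\big)\to\beta. \tag{3.4}
$$

*Proof.* By the bootstrap central limit theorem [18, Theorem 3.6.1], $\alpha_n^*\rightsquigarrow\alpha$ conditionally in probability, in the bounded Lipschitz sense. Consequently $(\alpha_n,\alpha_n^*)\rightsquigarrow(\alpha,\alpha')$, where $\alpha'$ is an independent copy of $\alpha$.

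Apply Lemma 3.5 and the extended continuous mapping theorem as before, now with $H_n=G_n$ and $H_n'=G_n^*$. We obtain $\Delta(\mathbb C_n^*,L\alpha_n^*)\to0$ in probability. Under Condition 2.1, $L\alpha'$ is continuous, and (2.5) gives the same in the supremum norm. Since $L$ is Lipschitz for both distances, the first two claims follow.

Suppose now that $\mathbb C$ is not almost surely zero. The norm of a non-zero centered Gaussian element of a separable Banach space has a continuous distribution function (Tsirelson [16]). Let $\Psi$ be that of $\|\mathbb C\|_\infty$. By (2.4) and the first claim, the conditional distribution function of $\|\mathbb C_n^*\|_\infty$ converges uniformly to $\Psi$ in probability. Hence $\Psi(q_n)\to\beta$ in probability. By Theorem 3.1, $\Psi(\|\mathbb C_n\|_\infty)$ is asymptotically uniform on $(0,1)$, and (3.4) follows.

It remains to show that $\mathbb C=0$ forces every bivariate margin to be a Fréchet bound. If $\mathbb C=0$, then $\|\mathbb C_n\|_\infty\to0$ in probability. The bivariate empirical copula processes are restrictions of $\mathbb C_n$, so their limits in Theorem 3.1 vanish too. We may thus take $d=2$.

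For $u\in S$ and $p=\nabla C(u)$, the variable

$$
\mathbf 1\{U_1\le u\}-p_1\mathbf 1\{U_{11}\le u_1\}-p_2\mathbf 1\{U_{12}\le u_2\}
$$

has variance $\operatorname{var}\mathbb C(u)=0$. Its values on the four quadrants at $u$ are $1-p_1-p_2$, $-p_1$, $-p_2$ and $0$, which cannot all be equal. So one quadrant has probability zero, which means that $C(u)$ equals $\min(u_1,u_2)$ or $\max(u_1+u_2-1,0)$. By continuity this holds on all of $(0,1)^2$. The two bounds differ everywhere on this connected set, so $C$ coincides with one of them. ∎

We now prove the deterministic lemma. It takes the place of the differentiability properties of $\Phi$ used in [5, 6, 9].

**Lemma 3.5.** *Let $C$ be any copula, let $0<t_n\to0$, and let $H_n,H_n'\in\mathcal H$ satisfy*

$$
(H_n-C)/t_n\to b,\qquad (H_n'-H_n)/t_n\to a
$$

*uniformly, with $a$ and $b$ continuous. Then $f_n=\{\Phi(H_n')-\Phi(H_n)\}/t_n$ satisfies $\Delta(f_n,La)\to0$.*

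*Proof. Inversion of the margins.* This step is Vervaat's argument [20]. Put $\eta_n=\|(H_n-C)/t_n-b\|_\infty$. For $s\in[0,1]$ and $y=H_{nj}^{-1}(s)$, we have $H_{nj}(y-)\le s\le H_{nj}(y)$, where $H_{nj}(0-)=H_{nj}(0)=0$. As $b_j$ is continuous, it follows that

$$
|s-y-t_nb_j(y)|\le t_n\eta_n .
$$

Thus $y-s=O(t_n)$, and then $y=s-t_nb_j(s)+o(t_n)$, uniformly in $s$. The same applies to $H_n'$ with $a+b$ in place of $b$. Writing $v_n=H_n^-$ and $v_n'=(H_n')^-$, we obtain, uniformly in $u$,

$$
v_n(u)=u-t_n\vec b(u)+o(t_n),\qquad v_n'(u)=v_n(u)-t_n\vec a(u)+o(t_n). \tag{3.5}
$$

By uniform continuity of $a$ and $b$, again uniformly in $u$,

$$
f_n(u)=a(u)+\frac{C(v_n'(u))-C(v_n(u))}{t_n}+o(1). \tag{3.6}
$$

*Convergence on $S$.* By (3.5), (3.6) and the Lipschitz property of $C$, the functions $f_n$ are uniformly bounded. For $u\in S$, differentiability of $C$ at $u$ gives $f_n(u)\to La(u)$. By dominated convergence, $\int|f_n-La|\to0$.

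*Bounding $f_n$ by $La$.* Fix $\varepsilon>0$, and choose $\delta\in(0,\varepsilon]$ with $(d+1)\omega_a(\delta)\le\varepsilon/2$. For large $n$, both $v_n(u)$ and $v_n'(u)$ lie in $B(u,\delta)$ for every $u$. By Lemma 2.2, (3.5) and (3.6), there are $p_n(u)\in\Gamma_\delta(u)$ such that

$$
\sup_u\big|f_n(u)-\{a(u)-p_n(u)\cdot\vec a(u)\}\big|\to0. \tag{3.7}
$$

If $p=\nabla C(w)$ with $w\in S\cap B(u,\delta)$, then $a(u)-p\cdot\vec a(u)$ differs from $La(w)$ by at most $(d+1)\omega_a(\delta)$. For such $p$, therefore,

$$
\inf_{B(u,\varepsilon)}La-\varepsilon/2\le a(u)-p\cdot\vec a(u)\le\sup_{B(u,\varepsilon)}La+\varepsilon/2 .
$$

The middle term is affine in $p$, so these inequalities extend to all $p\in\Gamma_\delta(u)$. In view of (3.7), relation (2.3) holds for $(f,g)=(f_n,La)$ when $n$ is large.

*Bounding $La$ by $f_n$.* Since $\dot C(u)\in\Gamma(u)$ and $a$ is continuous, the points $(w,La(w))$ with $w\in S$ are dense in the graph of $La$. This graph is a bounded subset of $\mathbb R^{d+1}$. Hence there is a finite set $T\subset S$ such that every $u$ has some $w\in T\cap B(u,\varepsilon)$ with $|La(u)-La(w)|\le\varepsilon/2$. For large $n$ we have $|f_n-La|\le\varepsilon/2$ on $T$. Then (2.3) holds for $(f,g)=(La,f_n)$ as well.

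As $\varepsilon$ was arbitrary, $h(f_n,La)\to0$. ∎

## 4. Almost sure rate

Stute's representation [15] is the statement that

$$
\|\mathbb C_n-\tilde{\mathbb C}_n\|_\infty=O\big(n^{-1/4}(\log n)^{1/2}(\log\log n)^{1/4}\big)\quad\text{almost surely.} \tag{4.1}
$$

Segers [13, Proposition 4.2] proved it under (1.1) together with continuity and growth conditions on the second-order partial derivatives. Related linearization bounds for tail dependence functions are given by Bücher, Choi, Effertz and Volgushev [3]. We bound the remainder in terms of the modulus

$$
\rho(\delta)=\sup\big\{\|\nabla C(v)-\nabla C(w)\|_u:\ u\in[0,1]^d,\ v,w\in S\cap B(u,\delta)\big\}.
$$

By compactness and (2.2), Condition 2.1 says precisely that $\rho(\delta)\to0$ as $\delta\downarrow0$.

**Condition 4.1.** As $\delta\downarrow0$, we have $\rho(\delta)=O(\delta^{1/2})$.

This holds if there is a constant $K$ such that, for all $j$ and all $v,w\in S$,

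$$
|\dot C_j(v)-\dot C_j(w)|\le K\left(\frac{|v-w|}{\min\{v_j(1-v_j),\,w_j(1-w_j)\}}\right)^{1/2}. \tag{4.2}
$$

To see this, apply the first bound in (2.2) and put $s=u_j(1-u_j)$. If $s\le2\delta$, the $j$th term is at most $(2\delta)^{1/2}$. If $s>2\delta$, the minimum in (4.2) is at least $s/2$, and the term is at most $2K\delta^{1/2}$.

Under the second-order conditions of [13], Lemma 4.3 there gives (4.2) with exponent $1$ in place of $1/2$. This implies (4.2), as the left-hand side is at most one. The next result therefore contains Proposition 4.2 of [13], whose three-term decomposition we follow.

**Proposition 4.2.** *Let $\delta_n=n^{-1/2}(\log\log n)^{1/2}$. For every copula,*

$$
\|\mathbb C_n-\tilde{\mathbb C}_n\|_\infty=O\big(\{\rho(\delta_n)+\delta_n^{1/2}\}(\log n)^{1/2}\big)\quad\text{almost surely.}
$$

*In particular, Condition 4.1 implies (4.1).*

*Proof.* Let $v_n=G_n^-$. By the Chung–Smirnov law [14, p. 504], almost surely $\sup_u|v_n(u)-u|\le\delta_n$ for all large $n$. Lemma 2.2 then provides $p=p_n(u)\in\Gamma_{\delta_n}(u)$ such that

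$$
\mathbb C_n(u)=\alpha_n(v_n(u))+\sqrt n\,p\cdot(v_n(u)-u).
$$

Thus $\mathbb C_n(u)-\tilde{\mathbb C}_n(u)=\mathrm I_n+\mathrm{II}_n+\mathrm{III}_n$, where

$$
\begin{aligned}
\mathrm I_n&=\alpha_n(v_n(u))-\alpha_n(u),\\
\mathrm{II}_n&=p\cdot\{\sqrt n(v_n(u)-u)+\vec\alpha_n(u)\},\\
\mathrm{III}_n&=(\dot C(u)-p)\cdot\vec\alpha_n(u).
\end{aligned}
$$

The following bounds hold almost surely and uniformly in $u$.

*The term $\mathrm I_n$.* By (A.1) in the Appendix, it is $O((\delta_n\log n)^{1/2})$.

*The term $\mathrm{II}_n$.* With $y=G_{nj}^{-1}(u_j)$, the $j$th coordinate of the vector in braces equals

$$
\alpha_{nj}(u_j)-\alpha_{nj}(y)+\sqrt n\,\{G_{nj}(y)-u_j\}.
$$

We have $0\le G_{nj}(y)-u_j\le1/n$ and $p\in[0,1]^d$. So (A.1) gives the same bound as for $\mathrm I_n$.

*The term $\mathrm{III}_n$.* Both $p$ and $\dot C(u)$ lie in $\Gamma_{\delta_n}(u)$. Taking a closed convex hull does not increase the diameter in a seminorm, so $\|\dot C(u)-p\|_u\le\rho(\delta_n)$. Inequality (A.2) holds simultaneously for all $x\in[-1,1]^d$ and thus applies to the random vector $\dot C(u)-p$. It gives

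$$
\mathrm{III}_n=O\big(\rho(\delta_n)(\log n)^{1/2}+n^{-1/2}\log n\big).
$$

Adding the three bounds completes the proof. ∎

The almost sure size of $\mathbb C_n$ itself can be found without any condition. For a law of the iterated logarithm in the smooth case, see Bouzebda and Zari [2].

**Proposition 4.3.** *For every copula,*

$$
\limsup_{n\to\infty}\frac{\|\mathbb C_n\|_\infty}{(2\log\log n)^{1/2}}=\sup_{u\in[0,1]^d}\{\operatorname{var}\mathbb C(u)\}^{1/2}\quad\text{almost surely.}
$$

*Proof.* Put $\lambda_n=(2\log\log n)^{1/2}$. We use the compact law of the iterated logarithm for empirical distribution functions [10, 21]. It states that, almost surely, $(\alpha_n/\lambda_n)$ is relatively compact in $\ell^\infty$, and its limit points are exactly the functions

$$
a_g(u)=\operatorname{cov}\big(g(U_1),\mathbf 1\{U_1\le u\}\big),\qquad\operatorname{var}g(U_1)\le1 .
$$

These functions are continuous by the Cauchy–Schwarz inequality. Along a subsequence with $\alpha_n/\lambda_n\to a_g$, apply Lemma 3.5 with $t_n=\lambda_n/\sqrt n$, $H_n=C$ and $H_n'=G_n$. Together with (2.4), it gives $\|\mathbb C_n\|_\infty/\lambda_n\to\|La_g\|_\infty$. The limit superior therefore equals $\sup_g\|La_g\|_\infty$.

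Finally, $La_g(u)=\operatorname{cov}(g(U_1),\tilde{\mathbb C}_1(u))$. The supremum of its absolute value over $g$ is the standard deviation of $\tilde{\mathbb C}_1(u)$, which equals that of $\mathbb C(u)$. ∎

## 5. Examples

In this section $d=2$, and points are written as $(u,v)$.

**Example 5.1 (The bivariate criterion).** At an interior point, $\Sigma$ is singular exactly when the two indicators are almost surely equal or almost surely complementary. This gives two kinds of exceptional points.

- At a point $(s,s)$ with $C(s,s)=s$, the seminorm of $x$ is proportional to $|x_1+x_2|$. Since $C(u,v)=u$ for $u\le s\le v$, we have $(1,0)\in\Gamma(s,s)$.
- At a point $(s,1-s)$ with $C(s,1-s)=0$, the seminorm is proportional to $|x_1-x_2|$. Since $C$ vanishes on $[0,s]\times[0,1-s]$, we have $(0,0)\in\Gamma(s,1-s)$.

At all other points the proof of Corollary 3.3 applies. Hence $\mathbb C_n$ converges weakly in $\ell^\infty$ if and only if the following hold, with limits taken along $S$:

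1. for $j=1,2$, the $j$th partial derivative exists and is continuous on $V_j$ minus the exceptional points;
2. $\dot C_1+\dot C_2\to1$ at each exceptional point of the first kind;
3. $\dot C_1-\dot C_2\to0$ at each exceptional point of the second kind.

Both Fréchet bounds pass this test, although they are listed as cases of non-convergence in [13, Example 5.4]. Indeed, $\|C_n-C\|_\infty\le2/n$ for them. The checkerboard copula of that example, with density $2$ on $[0,\frac12]^2\cup[\frac12,1]^2$, fails the test at $(\frac12,\frac14)$.

**Example 5.2 (An absolutely continuous copula violating (1.1)).** Put $m=(u+v)/2$, $z=(u-v)/2$ and $r=r(m)=m(1-m)(m-\frac12)^2$. Define

$$
C(u,v)=\begin{cases}m-\dfrac r2-\dfrac{z^2}{2r},&|z|<r,\\[4pt] m-|z|=\min(u,v),&|z|\ge r.\end{cases}
$$

On the boundary of the square, $|z|=\min(m,1-m)\ge r$, so $C$ has the boundary values of a copula. Let $x=z/r$ if $|z|<r$, and $x=\operatorname{sign}z$ otherwise. Away from $(0,0)$, $(\frac12,\frac12)$ and $(1,1)$, the function $C$ is continuously differentiable, with

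$$
\dot C_1+\dot C_2=1-\tfrac12r'(1-x^2),\qquad\dot C_1-\dot C_2=-x .
$$

Its mixed derivative vanishes on $\{|z|>r\}$. On $\{|z|<r\}$ it equals

$$
\frac1{4r}\Big\{1-(r')^2x^2-\tfrac12rr''(1-x^2)\Big\},
$$

which is non-negative because $|r'|\le1$ and $rr''\le2$. For $u\notin\{0,\frac12,1\}$, the function $v\mapsto\dot C_1(u,v)$ is continuous and piecewise smooth. Integrating twice shows that $C$ is a copula with this mixed derivative as its density.

Since $r\le|m-\frac12|$, we have $C(\frac12,v)=\min(\frac12,v)$. So (1.1) fails at the center of the square. But $r'(\frac12)=0$, so $\dot C_1+\dot C_2\to1$ there. By Example 5.1, $\mathbb C_n\rightsquigarrow\mathbb C$ in $\ell^\infty$. The limit is non-zero by the proof of Proposition 3.4.

**Example 5.3 (Rough gradients).** Let $f$ be 1-Lipschitz on $[0,1]$ with $f(0)=f(1)=0$. Then

$$
C(u,v)=uv+f(u)\,v(1-v)
$$

is a copula with density $1+f'(u)(1-2v)$.

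First let $E\subset[0,1]$ be a Borel set such that both $E$ and its complement have positive measure in every subinterval. Take $f'=\mathbf 1_E-\operatorname{Leb}(E)$. The density is bounded and bounded away from zero, but $\partial C/\partial u$ is continuous at no point of $(0,1)^2$. The assumption of [5] thus fails. Nevertheless, Theorem 3.1, the coverage statement (3.4) and Proposition 4.3 all apply.

Next take $f(u)=\frac12(|u-\frac12|^{1+\gamma}-2^{-1-\gamma})$ with $0<\gamma<\frac12$, so that $\rho(\delta)=O(\delta^\gamma)$. At $c=(\frac12,\frac12)$,

$$
C(c+(s,t))-C(c)-\nabla C(c)\cdot(s,t)=\tfrac18|s|^{1+\gamma}+O(s^2+t^2).
$$

Insert $(s,t)=G_n^-(c)-c$ and use the estimates obtained for $\mathrm I_n$ and $\mathrm{II}_n$ in Section 4. This gives

$$
n^{\gamma/2}\{\mathbb C_n(c)-\tilde{\mathbb C}_n(c)\}\rightsquigarrow\tfrac18\,|\alpha(\tfrac12,1)|^{1+\gamma}.
$$

For these copulas, the bound in Proposition 4.2 is attained up to logarithmic factors. In particular, the exponent $1/2$ in Condition 4.1 cannot be lowered.

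**Example 5.4 (Irregular densities).** Let $f$ be a probability density on $[0,1)$, extended periodically. Consider the copula with density $f(u+v)$, studied by Lalancette and Zimmerman [11]. Here $\dot C_1(u,v)=\int_u^{u+v}f(s)\,ds$, and similarly for $\dot C_2$. If $f$ is square integrable, the gradient is Hölder continuous of order $1/2$ by the Cauchy–Schwarz inequality. Hence (4.1) holds, even if the copula density is unbounded on every open set. The second-order condition of [13] requires a continuous density on $(0,1)^2$.

## Appendix: Local bounds for the empirical process

The first bound below is of a well-known type; see [15] and the appendix of [13]. The same standard argument gives both.

**Proposition A.1.** *Let $\varepsilon_n=n^{-1/2}\log n$. There is a constant $K$, depending only on $d$, such that for every copula the following holds almost surely. For all large $n$, all $u,v\in[0,1]^d$ and all $x\in[-1,1]^d$,*

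$$
|\alpha_n(u)-\alpha_n(v)|\le K\big\{(|u-v|\log n)^{1/2}+\varepsilon_n\big\}, \tag{A.1}
$$

$$
|x\cdot\vec\alpha_n(u)|\le K\big\{\|x\|_u(\log n)^{1/2}+\varepsilon_n\big\}. \tag{A.2}
$$

*Proof.* Each left-hand side has the form $|n^{-1/2}\sum_{i=1}^nY_i|$, where the $Y_i$ are i.i.d., centered and bounded by $d$. Their variance $\sigma^2$ is at most $d|u-v|$ in (A.1) and equals $\|x\|_u^2$ in (A.2). By Bernstein's inequality,

$$
\Pr\Big(\Big|n^{-1/2}\sum_{i=1}^nY_i\Big|>\sigma\sqrt{2y}+\frac{d\,y}{\sqrt n}\Big)\le2e^{-y},\qquad y>0.
$$

Take $y=(2d+2)\log n$. There are $O(n^{2d})$ pairs $(u,v)$ and $(u,x)$ with coordinates in $n^{-1}\mathbb Z$. By the Borel–Cantelli lemma, almost surely both bounds hold at all such pairs for all large $n$.

For general $u$, let $u^-\le u\le u^+$ be obtained by rounding each coordinate down and up to the grid. Monotonicity of $G_n$ and the Lipschitz property of $C$ give

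$$
\alpha_n(u^-)-d/\sqrt n\le\alpha_n(u)\le\alpha_n(u^+)+d/\sqrt n .
$$

By the grid version of (A.1), $\alpha_n(u^+)-\alpha_n(u^-)=O(\varepsilon_n)$. Hence $\sup_u|\alpha_n(u)-\alpha_n(u^-)|=O(\varepsilon_n)$, with a constant depending only on $d$. Since $|u^--v^-|\le|u-v|+1/n$, we obtain (A.1).

Round $x$ down to $x^-$ in the same way. As $|\alpha_{nj}|\le\sqrt n$, we have $x\cdot\vec\alpha_n(u)-x^-\cdot\vec\alpha_n(u^-)=O(\varepsilon_n)$ uniformly. By (2.2), $\|x^-\|_{u^-}\le\|x\|_u+2d/\sqrt n$. The grid version of (A.2) now gives the general one. ∎
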